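\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
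\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\title[Multiplicity and small Cohen--Macaulay modules]{Multiplicity, covers of the plane, and small Cohen--Macaulay modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiplicity, maximal Cohen--Macaulay modules, finite covers, signature, Ulrich sheaves.}
\thanks{2020 {\em Mathematics subject classification.} 13C14, 13H15, 14E20, 14J29.}

\begin{document}

\begin{abstract}
We prove that Hochster's conjecture on small Cohen--Macaulay modules fails in every multiplicity $e\geq 8$. The example of multiplicity eight is a normal isolated singularity of dimension three, obtained from a power series ring by three successive quadratic extensions. It arises from a series of smooth surfaces of unbounded signature, all of which are finite covers of degree eight of the projective plane.
\end{abstract}

\maketitle

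{\tableofcontents}

\section{Introduction}

Let $R$ be a complete noetherian local domain with coefficient field $\C$. A {\em small Cohen--Macaulay module} over $R$ is a finitely generated module $M\neq 0$ whose depth is $d=\dim R$. Hochster conjectured that every complete local domain has one (\cite{Ho}). This is now known to be false, and we study here the multiplicities for which it fails.

The multiplicity enters the problem through finite projections. If $R$ has multiplicity $e$, there is a finite extension
$$A=\C[[x_1,\dots ,x_d]]\subset R$$
of generic rank $e$, and a small Cohen--Macaulay module is the same as a nonzero $R$-module which is finite and free over $A$. So the conjecture for multiplicity $e$ is a statement about branched covers of degree $e$ of a smooth germ. It holds for $e\leq 2$ (see \ref{two}). It also holds when the extension of quotient fields is abelian, since a theorem of Roberts says that the normalization of $R$ is then free over $A$ (\cite{Ro}).

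Let us recall how the known counterexamples arise. Given a smooth projective surface $X$, and an ample and globally generated divisor $H$, let $R(X,H)$ be the completion of $\bigoplus_{j\geq 0} H^0(X,\calo_X(jH))$ at the vertex. This ring has multiplicity $H^2$, and the obstruction is the inequality
$$\sigma(X)>H^2,$$
where $\sigma(X)=K_X^2-8\chi(\calo_X)$ is the signature. Following an observation of Beauville, Anghel showed that this inequality excludes Ulrich bundles (\cite{An1}) and graded small Cohen--Macaulay modules (\cite{An2}), and he found surfaces that satisfy it among the Kummer covers of Hirzebruch. The passage to arbitrary modules over $R(X,H)$ was made by Chen when $K_X\equiv 4H$ (\cite{Ch}), and in a manuscript of OpenAI when $\sigma(X)>2H^2$ (\cite{OAI}). Anghel and Chindea then proved that $\sigma(X)>H^2$ excludes even weakly lim Cohen--Macaulay sequences (\cite{AC}). A report on the first stages of this development is given in \cite{An3}.

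The rings in \cite{Ch} and \cite{OAI} have multiplicity $1080$ and $1715$ respectively, and we know of no counterexample in the literature of multiplicity less than $1080$. In those families the signature overtakes the degree only because both tend to infinity, at different rates. They leave open the conjecture for covers of low degree. Our main result decides it for all but five values of the multiplicity.

\begin{theorem}\label{main}
All rings in this statement have coefficient field $\C$.
\begin{itemize}
\item[1)] There is a complete normal local domain of dimension $3$ and multiplicity $8$, with an isolated singularity, that has no small Cohen--Macaulay module. It is the integral closure of $\C[[x_0,x_1,x_2]]$ in a field obtained by three successive quadratic extensions.
\item[2)] For every $e\geq 8$ and every $d\geq 4$ there is a complete normal local domain of dimension $d$ and multiplicity $e$ that has no small Cohen--Macaulay module.
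\end{itemize}
\end{theorem}

We do not settle the cases $3\leq e\leq 7$. Note that the square roots in 1) must be nested: if all three were taken of elements of the base, the theorem of Roberts would apply.

The new ingredient is geometric. The signature can be made arbitrarily large while the degree stays fixed, and small.

\begin{theorem}\label{surf}
For every integer $m\geq 1$ there is a smooth connected complex projective surface $X_m$, and a finite morphism $\pi:X_m\to\PP^2$ of degree $8$, such that
$$\sigma(X_m)=4(m-1)(2m-1).$$
The morphism $\pi$ is a composition of three finite morphisms of degree two.
\end{theorem}

For $m\geq 2$ these covers of the plane carry no Ulrich sheaf (Corollary \ref{ulrich}). This is to be compared with the existence theorems for double and for cyclic covers in \cite{MNP} and \cite{PP}, and with the discussion of triple covers in \cite{Va}.

The proofs consist of three steps.

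{\bf 1)} Let $C$ be a hyperelliptic curve. Its symmetric square is a cover of degree four of $\Sym^2\PP^1=\PP^2$, so a double cover of $\Sym^2C$ has degree eight over the plane. Such a cover has large signature if its branch curve is smooth and has very negative self-intersection. So we look for a smooth, symmetric, and negative curve in $C\times C$, whose class is divisible by two.

{\bf 2)} The graph of an automorphism of a curve $\Gamma$ of genus two is a negative curve in $\Gamma\times\Gamma$. The idea of making such a class divisible by pulling it back to a cover, and of producing in this way a surface of positive signature, is due to Kodaira and Atiyah (\cite{Ko}, \cite{At}; see \cite{LLR} for a study of small covers). The usual cover, which kills all of $H^1(\Gamma,\FF_2)$, is not hyperelliptic. We show that, for a suitable involution of $\Gamma$, it suffices to kill one half of this group, and that this can be done with hyperelliptic covers of arbitrarily large degree.

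{\bf 3)} To obtain the other multiplicities we add sheets to the cover. This is done by perturbing a minimal polynomial, so that it becomes irreducible of degree $e$, while the original singularity survives along an axis.

Section 2 gathers some facts on the multiplicity of finite extensions. In Section 3 we include a short proof of the known numerical obstruction, in the form that we need. Sections 4 and 5 are the main sections; they are devoted to {\bf 2)} and {\bf 1)} respectively, and lead to Theorem \ref{surf} and to the first part of Theorem \ref{main}. Step {\bf 3)} is carried out in Section 6.

\section{Finite extensions and multiplicity.}

We begin with the standard ways in which a small Cohen--Macaulay module passes from one ring to another (see \cite[\S 1.2 and \S 2.1]{BH}).

\begin{lemma}\label{perm}
Let $M$ be a small Cohen--Macaulay module over a noetherian local ring $B$. Then each of the following rings has a small Cohen--Macaulay module:
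\begin{itemize}
\item[1)] any noetherian local subring over which $B$ is finite;
\item[2)] any localization $B_P$ at a prime ideal, if $B$ is a domain;
\item[3)] any noetherian local ring $B'$ with a flat local homomorphism $B\to B'$ whose closed fiber is a field;
\item[4)] $B/tB$, if $t$ is part of a system of parameters.
\end{itemize}
\end{lemma}

\begin{proof}
Take $M$, $M_P$, $M\otimes_BB'$, and $M/tM$ respectively. In 2) note that $\dim B/Q=\dim B$ for every associated prime $Q$ of $M$. So $M$ is torsion free, and the Cohen--Macaulay module $M_P$ has full support.
\end{proof}

\begin{parrafo}\label{transv} {\em Transversal extensions.}
Let $A$ be a ring of formal power series over an algebraically closed field, and let $A\subset B$ be a finite extension of local domains, of generic rank $n$. Zariski's multiplicity formula says that the ideal $\m_AB$ has multiplicity $n$ (\cite[Ch.~VIII, Theorem 24]{ZS}). An ideal and its integral closure have the same multiplicity. Therefore
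\begin{equation}\label{eqtr}
e(B)=n \quad\text{if $\m_B$ is integral over $\m_AB$.}
\end{equation}
These are the extensions called {\em transversal} at the closed point in \cite[\S 4]{Vi}.
\end{parrafo}

\begin{remark}\label{two}
Every complete local domain $R$ with coefficient field $\C$ is a transversal extension of a power series ring $A$, whose variables generate a minimal reduction of $\m_R$. If $e(R)=1$, then $R=A$. If $e(R)=2$, the trace splits the normalization of $R$ as the sum of $A$ and a reflexive $A$-module of rank one. The latter is free since $A$ is factorial. So the normalization is a small Cohen--Macaulay module.
\end{remark}

The next lemma says that a finite extension can be made transversal without changing the generic rank, and without losing normality.

\begin{lemma}\label{maketr}
Let $A=\C[[x_1,\dots,x_d]]$, with $d\geq 2$, and let $B$ be a normal domain which is a finite extension of $A$ of generic rank $n$. Then $B$ has a finite extension $B'$ which is a complete normal local domain of multiplicity $n$.
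\end{lemma}

\begin{proof}
Only finitely many primes of height one in $A$ ramify in $B$. After a general linear change of variables none of the primes $\langle x_i\rangle$ does. Choose $N$ so that $\m_B^N\subset\m_AB$, and set
$$A'=\C[[t_1,\dots,t_d]],\quad t_i^N=x_i,\qquad B'=B\otimes_AA'.$$
The ring $B'$ is local, and it is finite and free over $B$. In particular it satisfies Serre's condition $S_2$. Let $Q$ be a prime of height at most one in $B'$. Then $Q\cap B$ and $Q\cap A$ have the same height as $Q$. If $Q$ contains no $x_i$, then $B\to B'$ is \'etale at $Q$. Otherwise $Q\cap A=\langle x_i\rangle$ for some $i$, and $A'\to B'$ is \'etale at $Q$. In both cases $B'_Q$ is regular. So $B'$ is normal, and hence a domain, of generic rank $n$ over $A'$.

If $\theta\in\m_B$, then $\theta^N\in\langle t_1^N,\dots,t_d^N\rangle B'\subset(\m_{A'}B')^N$, so $\theta$ is integral over $\m_{A'}B'$. As $\m_{B'}$ is spanned by $\m_B$ and $\m_{A'}$, the claim follows from (\ref{eqtr}).
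\end{proof}

\section{Cones over surfaces and the signature.}

In this section $k$ is an algebraically closed field of characteristic zero. A field larger than $\C$ will be needed in Section 6.

\begin{parrafo}\label{cone} {\em The completed cone.}
Fix a smooth connected projective surface $X$ over $k$, and a finite morphism $\pi:X\to\PP^2$ of degree $n$. Let $H$ be the pull-back of a line, so that $H^2=n$. The graded ring
$$G=\bigoplus_{j\geq0}H^0(X,\calo_X(jH))$$
is a normal domain, regular outside the vertex, and finite of generic rank $n$ over $S=k[x_0,x_1,x_2]$. Set
$$A=k[[x_0,x_1,x_2]],\qquad R=R(X,H)=G\otimes_SA .$$
This is the completion of $G$ at the vertex. By excellence, $R$ is a complete normal local domain of dimension three, with an isolated singularity (\cite[(7.8.3)]{EGA}).

An element $\theta\in G$, homogeneous of degree $j\geq1$, satisfies an equation $\theta^l+a_1\theta^{l-1}+\dots+a_l=0$, where $a_i\in S$ is a form of degree $ij\geq i$. So $\m_R$ is integral over $\m_AR$, and by (\ref{eqtr})
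\begin{equation}\label{eqmult}
e(R)=n.
\end{equation}

Let $V\to\Spec A$ be the blow up at the closed point, let $E\simeq\PP^2$ be the exceptional divisor, and let $\I$ be its ideal. Set $W=X\times_{\PP^2}V$. This regular scheme is obtained, by base change from $S$ to $A$, from the total space of $\calo_X(-H)$. There is a finite morphism $f:W\to V$, and a proper morphism $p:W\to\Spec R$. The Cartier divisor $f^*E$ is identified with $X$, the morphism $p$ maps $W\setminus X$ isomorphically onto the punctured spectrum of $R$, and
$$f|_X=\pi,\qquad \I|_E=\calo_E(1),\qquad \calo_W(-X)|_X=\calo_X(H).$$
\end{parrafo}

The following theorem is not new. Over $\C$ it is contained in \cite{AC}, and it appears in \cite{OAI} with $2n$ in place of $n$. Our proof combines the normalization of slopes used in \cite{Ch} and \cite{OAI}, which goes back to \cite{CS}, with a variant of the computation in \cite[Lemma 4.1]{OAI}.

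\begin{theorem}\label{obst}
If $R(X,H)$ has a small Cohen--Macaulay module, then $\sigma(X)\leq n$.
\end{theorem}

\begin{lemma}\label{chi}
Let $\F$ be a coherent sheaf on $V$, on which the local equations of $E$ are non-zero divisors. If $\F$ is free on $V\setminus E$, then $\chi(E,\F|_E)\geq0$.
\end{lemma}

\begin{proof}
Fix an isomorphism of $\F$ with $\calo_V^N$ on $V\setminus E$. For some integer $b\geq2$ it extends to an inclusion $\F\otimes\I^b\subset\calo_V^N$. The cokernel, say $\Q$, is annihilated by a power of $\I$. Each $\Q_j=\I^j\Q/\I^{j+1}\Q$ is a sheaf on $E$, and a quotient of $\calo_E(j)^N$. Hence, if $n_j$ is its rank,
$$0\leq n_j\leq N,\qquad \deg c_1(\Q_j)\geq jn_j .$$
The derived restriction of $\Q_j$ to $E$ has class $[\Q_j]-[\Q_j(1)]$ in the Grothendieck group of $E$. Therefore
$$[\F|_E(b)]=N[\calo_E]+\sum_{j\geq0}\big([\Q_j(1)]-[\Q_j]\big).$$
Any coherent sheaf $\G$ on $\PP^2$ satisfies $\chi(\G(1))-\chi(\G)=\deg c_1(\G)+2\rk\G$. Twisting the previous equality by $\calo_E(-b)$ we get
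\begin{align*}
\chi(\F|_E)&=N\,\frac{(b-1)(b-2)}2+\sum_{j\geq0}\big(\deg c_1(\Q_j)+(2-b)n_j\big)\\
&\geq N\,\frac{(b-1)(b-2)}2+\sum_{j\geq0}(j+2-b)n_j\\
&\geq N\,\frac{(b-1)(b-2)}2-N\sum_{j=0}^{b-2}(b-2-j)=0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{obst}]
Let $M$ be a small Cohen--Macaulay module. By the Auslander--Buchsbaum formula it is free over $A$, and it is locally free on $W\setminus X$, say of rank $r>0$. Call a coherent sheaf $\E$ on $W$ an {\em extension} of $M$ if it agrees with $M$ on $W\setminus X$, the local equations of $X$ are non-zero divisors on $\E$, and $\E|_X$ is torsion free. The reflexive sheaf $(p^*M)^{\vee\vee}$ is an extension, and so are its twists by multiples of $X$. Lemma \ref{chi}, applied to $f_*\E$, shows that
\begin{equation}\label{eqpos}
\chi(X,\E|_X)\geq0\quad\text{for every extension }\E .
\end{equation}

For a torsion free sheaf $\G\neq0$ on $X$ set
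$$\nu(\G)=\frac{c_1(\G)}{\rk\G}-\frac{K_X}2,\qquad \mu(\G)=\nu(\G)\cdot H .$$
So $\mu$ is the usual slope up to an additive constant, and $\mu(\G(H))=\mu(\G)+n$. We claim that there is an extension such that all the Harder--Narasimhan factors of $\E|_X$ satisfy $|\mu|\leq n/2$.

After a twist we may assume that all of them satisfy $\mu\leq n/2$. Suppose that the last quotient, say $\E|_X\to\G$, has $\mu(\G)<-n/2$. Let $\mathcal K$ be its kernel, and let $\E'$ be the kernel of $\E\to\G$. Restriction to $X$ gives an exact sequence
$$0\to\G(H)\to\E'|_X\to\mathcal K\to0 .$$
So $\E'$ is again an extension, and every nonzero subsheaf of $\E'|_X$ has $\mu\leq n/2$, since this holds for $\G(H)$ and for $\mathcal K$. In addition $\mu(\E'|_X)\geq\mu(\E|_X)+n/r$. As these numbers are bounded by $n/2$, the procedure stops after finitely many steps. This proves the claim.

Let $\G$ be a Harder--Narasimhan factor for such an extension. Bogomolov's inequality says that $2\rk\G\cdot\ch_2(\G)\leq c_1(\G)^2$ (\cite[Theorem 3.4.1]{HL}). Together with the Riemann--Roch formula and the Hodge index theorem, it yields
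$$\frac{\chi(\G)}{\rk\G}\leq\chi(\calo_X)-\frac{K_X^2}8+\frac{\nu(\G)^2}2
\leq-\frac{\sigma(X)}8+\frac{\mu(\G)^2}{2n}\leq\frac{n-\sigma(X)}8 .$$
Adding over all factors, and using (\ref{eqpos}), we get $0\leq r(n-\sigma(X))$.
\end{proof}

\section{An even correspondence on a hyperelliptic curve.}

From now on varieties are defined over $\C$. In this section we construct the curve that will give rise to the branch locus. The main result is Proposition \ref{corr}.

\begin{parrafo}\label{gamma} {\em A curve of genus two.}
Let $\Gamma$ be the smooth projective curve with affine equation
$$y^2=(x^2-1)(x^2-4)(x^2-9),$$
and let $\tau$ be the involution $(x,y)\mapsto(-x,y)$.

Recall the description of $H^1(\Gamma,\FF_2)$ in terms of the six branch points $\pm1,\pm2,\pm3$ (see e.g.\ \cite[\S 5.2]{Do}). A subset $J$ of even cardinality defines the class $[J]$ of the \'etale double cover obtained by adjoining a square root of $\prod_{a\in J}(x-a)$. This identifies $H^1(\Gamma,\FF_2)$ with the group of even subsets modulo complementation, and the cup product is
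$$[J]\cdot[J']=|J\cap J'| \pmod 2 .$$
Let $U^+$ be the subspace given by the even subsets of $\{1,2,3\}$, and let $U^-$ be that given by the even subsets of $\{-1,-2,-3\}$. Both are non-degenerate planes, and they are orthogonal to each other. So there is an orthogonal decomposition
\begin{equation}\label{eqdec}
H^1(\Gamma,\FF_2)=U^+\oplus U^-,\qquad\text{and}\qquad \tau^*U^{\pm}=U^{\mp}.
\end{equation}
\end{parrafo}

The point of the next lemma is that $U^+$ is killed by a base change $\PP^1\to\PP^1$.

\begin{lemma}\label{curve}
For every $m\geq1$ there is a smooth connected hyperelliptic curve $C$ of genus $6m-1$, and a morphism $\rho:C\to\Gamma$ of degree $4m$, such that:
\begin{itemize}
\item[1)] $\rho^*U^+=0$ in $H^1(C,\FF_2)$.
\item[2)] If $\Sigma\subset\Gamma$ is the set of critical values of $\rho$, then $\Sigma\cap\tau(\Sigma)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
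Let $\Lambda$ be the smooth projective curve with function field
$$\C\Big(x,\sqrt{\tfrac{x-1}{x-3}},\sqrt{\tfrac{x-2}{x-3}}\Big).$$
It is a Galois cover of degree four of the $x$-line, ramified only over $1,2,3$, with index two. By the Hurwitz formula $\Lambda\simeq\PP^1$.

Let $C_1$ be the smooth projective curve with function field $\C(\Lambda)(y)$. On the one hand, $C_1\to\Gamma$ is the connected \'etale cover of degree four defined by $U^+$. So $U^+$ pulls back to zero. On the other hand, $C_1\to\Lambda$ is a double cover, branched at the points where $(x^2-1)(x^2-4)(x^2-9)$ has odd order. These are the twelve points lying over $-1,-2,-3$.

Choose points $z_1,z_2\in\Lambda$ with $x(z_1)=4$ and $x(z_2)=5$. Let $\PP^1\to\Lambda$ be the cyclic cover of degree $m$ which is totally ramified over $z_1$ and $z_2$, and \'etale elsewhere. Set $C=C_1\times_\Lambda\PP^1$. The two covers of $\Lambda$ have disjoint branch loci, so $C$ is smooth. It is a double cover of $\PP^1$ branched at $12m$ points, and hence it is connected, of genus $6m-1$.

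The composition $\rho:C\to C_1\to\Gamma$ has degree $4m$ and satisfies 1). Finally $x(\Sigma)\subset\{4,5\}$, whereas $x(\tau(\Sigma))\subset\{-4,-5\}$.
\end{proof}

\begin{proposition}\label{corr}
Let $\Theta\subset\Gamma\times\Gamma$ be the graph of $\tau$, and consider the divisor $D=(\rho\times\rho)^*\Theta$ on $C\times C$. Then:
\begin{itemize}
\item[1)] $D$ is smooth, and in particular reduced.
\item[2)] $D$ is invariant under the exchange of the two factors, and it does not contain the diagonal.
\item[3)] $D^2=-32m^2$.
\item[4)] The class of $D$ is divisible by two in $H^2(C\times C,\Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
1) Fix $(c,c')\in D$, and a local coordinate $w$ on $\Gamma$ at the point $\rho(c')=\tau(\rho(c))$. A local equation of $D$ is $w\circ\rho\circ pr_2-w\circ\tau\circ\rho\circ pr_1$. Its differential vanishes at $(c,c')$ only if both $c$ and $c'$ are critical points of $\rho$. In that case $\rho(c')\in\Sigma\cap\tau(\Sigma)$, which is empty.

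2) This holds because $\tau$ is an involution, different from the identity.

3) The graph $\Theta$ has the same self-intersection as the diagonal of $\Gamma\times\Gamma$, namely $-2$, and $\rho\times\rho$ has degree $16m^2$.

4) We compute with coefficients in $\FF_2$. Let $\omega\in H^2(\Gamma,\FF_2)$ be the class of a point. The class of the diagonal of $\Gamma\times\Gamma$ is
$$\omega\otimes1+1\otimes\omega+\sum_{i=1}^4\alpha_i\otimes\alpha_i^{\vee},$$
where $\{\alpha_i\}$ and $\{\alpha_i^\vee\}$ are dual bases of $H^1(\Gamma,\FF_2)$. As the decomposition (\ref{eqdec}) is orthogonal, the last sum lies in $(U^+\otimes U^+)\oplus(U^-\otimes U^-)$. Now $\Theta$ is the pull-back of the diagonal by $\mathrm{id}\times\tau$, and $\tau^*$ exchanges $U^+$ and $U^-$. Therefore
$$[\Theta]\in\ \omega\otimes1+1\otimes\omega+(U^+\otimes U^-)+(U^-\otimes U^+).$$
Here $\rho^*\omega=0$, since $\rho$ has even degree, and $\rho^*U^+=0$. Each term is thus annihilated by $\rho^*\otimes\rho^*$, and $[D]=0$ in $H^2(C\times C,\FF_2)$. The claim follows from the exact sequence of coefficients $0\to\Z\to\Z\to\FF_2\to0$.
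\end{proof}

\section{Covers of the plane of degree eight.}

We keep the notation of the previous section, and set $g=6m-1$, the genus of $C$.

\begin{parrafo}\label{sym} {\em The symmetric square.}
Let $s$ be the involution that exchanges the factors of $C\times C$, and let
$$q:C\times C\to Y=\Sym^2C$$
be the quotient. The surface $Y$ is smooth, and $q$ is a double cover ramified along the diagonal $\Delta$. So $q^*K_Y=K_{C\times C}-\Delta$. Since $K_{C\times C}^2=8(g-1)^2$, $K_{C\times C}\cdot\Delta=4(g-1)$, and $\Delta^2=-2(g-1)$, we get
$$K_Y^2=4(g-1)^2-5(g-1).$$
The Euler number of $Y$ is the average of those of $C\times C$ and $\Delta$, namely $c_2(Y)=2(g-1)^2-(g-1)$. By Noether's formula,
\begin{equation}\label{eqsy}
\sigma(Y)=\tfrac13\big(K_Y^2-2c_2(Y)\big)=1-g=2-6m .
\end{equation}
\end{parrafo}

\begin{lemma}\label{branch}
Let $\overline D\subset Y$ be the image of $D$, with its reduced structure. Then $\overline D$ is smooth, $\overline D^2=-16m^2$, and there is a line bundle $L$ on $Y$ with $L^{\otimes2}\simeq\calo_Y(\overline D)$.
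\end{lemma}

\begin{proof}
By parts 1) and 2) of Proposition \ref{corr}, $D$ is the reduced inverse image of $\overline D$, and $q$ is \'etale at its generic points. Hence $q^*\overline D=D$ as divisors, and $\overline D^2=\frac12D^2=-16m^2$. If a local equation of $\overline D$ had order at least two at some point, the same would hold for its pull-back. So $\overline D$ is smooth.

Write $[D]=2\lambda$ in $H^2(C\times C,\Z)$. This group is torsion free, so $s^*\lambda=\lambda$. Let $\eta$ be the class of a point of $C$, and let $\{\beta_i\}$ be a basis of $H^1(C,\Z)$. As $s^*(\beta_i\otimes\beta_j)=-\beta_j\otimes\beta_i$, the invariant class $\lambda$ is of the form
$$\lambda=a(\eta\otimes1+1\otimes\eta)+\sum_{i<j}a_{ij}(\beta_i\otimes\beta_j-\beta_j\otimes\beta_i),$$
with integers $a$ and $a_{ij}$. Thus
$$\lambda=\kappa+s^*\kappa=q^*q_*\kappa,\qquad\text{where}\quad \kappa=a\,\eta\otimes1+\sum_{i<j}a_{ij}\,\beta_i\otimes\beta_j .$$
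The group $H^2(Y,\Z)$ is torsion free (\cite{Mac}), and $q_*q^*=2$, so $q^*$ is injective. It follows that $[\overline D]=2q_*\kappa$. In particular the integral class $q_*\kappa$ is of type $(1,1)$, and it is the class of a line bundle $L_0$. Finally $\calo_Y(\overline D)\otimes L_0^{-2}$ lies in the divisible group $\Pic^0(Y)$, so it is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
Let $X_m=\Spec_Y(\calo_Y\oplus L^{-1})$ be the double cover of $Y$ branched along $\overline D$. It is smooth and connected, because $\overline D$ is smooth and not empty. Its canonical class is the pull-back of $K_Y+L$, and so
$$K_{X_m}^2=2(K_Y+L)^2,\qquad \chi(\calo_{X_m})=2\chi(\calo_Y)+\tfrac12L\cdot(L+K_Y).$$
Here $L^2=\frac14\overline D^2=-4m^2$. Using (\ref{eqsy}) we obtain
$$\sigma(X_m)=2\sigma(Y)-2L^2=8m^2-12m+4=4(m-1)(2m-1).$$

The double cover $C\to\PP^1$ induces a finite morphism $Y\to\Sym^2\PP^1=\PP^2$ of degree four. The hyperelliptic involution induces an involution $\iota\neq\mathrm{id}$ of $Y$ over $\PP^2$. So the composition
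\begin{equation}\label{eqtower}
\pi:\ X_m\longrightarrow Y\longrightarrow Y/\iota\longrightarrow\PP^2
\end{equation}
consists of three finite morphisms of degree two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 1)]
Fix $m\geq2$, and let $R=R(X_m,H)$ be the ring attached to $\pi$ in \ref{cone}. It is a complete normal local domain of dimension three, with an isolated singularity, and $e(R)=8$ by (\ref{eqmult}). Since
\begin{equation}\label{eqineq}
\sigma(X_m)\geq12>8,
\end{equation}
Theorem \ref{obst} says that $R$ has no small Cohen--Macaulay module.

In the notation of \ref{cone}, $\Frac S=\C(\PP^2)(x_0)$ and $\Frac G=\C(X_m)(x_0)$. By (\ref{eqtower}) the latter is obtained from the former by three quadratic extensions. The same then holds for the field $\Frac R=\Frac G\otimes_{\Frac S}\Frac A$ over $\Frac A$, and $R$ is the integral closure of $A$ in this field.
\end{proof}

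Recall that an {\em Ulrich sheaf} for a finite cover of $\PP^2$ is a nonzero coherent sheaf whose direct image is a trivial bundle.

\begin{corollary}\label{ulrich}
If $m\geq2$, there is no nonzero coherent sheaf $\G$ on $X_m$ such that $\pi_*\G$ is a direct sum of line bundles. In particular the cover $\pi$ has no Ulrich sheaf.
\end{corollary}

\begin{proof}
For such a sheaf the $G$-module $\bigoplus_{j\in\Z}H^0(X_m,\G(jH))$ would be finite and free over $S$. Its completion would be a small Cohen--Macaulay module over $R$.
\end{proof}

\begin{remark}
1) For $m=2$ the curve $C$ has genus $11$, and $K_Y^2=350$, $\chi(\calo_Y)=45$. The divisor $D$ has degree $8$ over each factor, and $D\cdot\Delta=16$ since $\tau$ has two fixed points. So $K_Y\cdot L=\frac14(320-16)=76$ and $L^2=-16$. The invariants of the surface $X_2$ are therefore
$$K^2=972,\qquad\chi(\calo)=120,\qquad\sigma=12,\qquad H^2=8 .$$

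2) The theorem of Anghel and Chindea states that $R(X,H)$ has no weakly lim Cohen--Macaulay sequence when $\sigma(X)>H^2$ (\cite{AC}). By (\ref{eqineq}), such sequences also fail to exist in multiplicity eight.
\end{remark}

\section{From multiplicity eight to every larger multiplicity.}

\begin{parrafo}\label{setup} {\em A perturbation of the minimal polynomial.}
Fix $A=\C[[x_0,x_1,x_2]]\subset R=R(X_2,H)$ as before, and an integer $e=8+l$, with $l\geq1$. Choose $\theta\in\m_R$ which generates $\Frac R$ over $\Frac A$. Its minimal polynomial $P(T)$ has degree $8$. It has coefficients in $A$ because $A$ is normal, and $P\equiv T^8$ modulo $\m_A$ because $A[\theta]$ is local and $\theta$ is in its maximal ideal. Let
$$\delta=\det\big(\Tr(\theta^{i+j})\big)_{0\leq i,j\leq7}$$
be the discriminant. It is a nonzero element of $\m_A$. Up to sign it is the norm of $P'(\theta)$, so $\delta=\gamma P'(\theta)$ for some $\gamma\in R$.

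Let $u$ be a new variable. Set $A_1=A[[u]]$, and
\begin{equation}\label{eqF}
F(T)=P(T)(T^l-u)+\delta^3\in A_1[T],
\end{equation}
which is a monic polynomial of degree $e$.

We first study $F$ along the $u$-axis, namely at the prime $\p=\langle x_0,x_1,x_2\rangle$ of $A_1$. Let $K=\C((u))$, and let $k$ be an algebraic closure of $K$. The completion of $(A_1)_\p$ is $A_K=K[[x_0,x_1,x_2]]$. Set
$$R_K=R\otimes_AA_K,\qquad R_k=R\otimes_Ak[[x_0,x_1,x_2]] .$$
Here $R_k$ is the ring attached in \ref{cone} to the surface obtained from $X_2$ by extending the base field to $k$. This extension changes neither the degree nor the signature, so $R_k$ has no small Cohen--Macaulay module (Theorem \ref{obst}). The homomorphism $R_K\to R_k$ is local and flat, with closed fiber $k$. Hence $R_K$ is a complete normal local domain, finite of generic rank $8$ over $A_K$, and by Lemma \ref{perm}, 3),
\begin{equation}\label{eqRK}
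R_K\text{ has no small Cohen--Macaulay module.}
\end{equation}
\end{parrafo}

\begin{lemma}\label{root}
The polynomial $F$ has a root $\theta'$ in the maximal ideal of $R_K$, which generates $\Frac R_K$ over $\Frac A_K$.
\end{lemma}

\begin{proof}
We have $F(\theta)=\delta^3$ and $F'(\theta)=P'(\theta)(\theta^l-u)$, where $\theta^l-u$ is a unit in $R_K$. Hence $F(\theta)\in F'(\theta)^2I$, where $I$ is the proper ideal $\gamma^2\delta R_K$. Hensel's lemma, in the form given in \cite[Theorem 7.3]{Ei}, provides a root $\theta'$ of $F$ with
$$\theta'-\theta\in F'(\theta)I\subset\delta^2R_K .$$
The trace maps $R_K$ into $A_K$. Therefore $\det(\Tr(\theta'^{\,i+j}))\equiv\delta$ modulo $\delta^2A_K$. As $\delta$ is neither zero nor a unit in $A_K$, this determinant is not zero. So $1,\theta',\dots,\theta'^{\,7}$ are linearly independent over $\Frac A_K$.
\end{proof}

\begin{lemma}\label{irred}
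The polynomial $F$ is irreducible over $\Frac A_1$.
\end{lemma}

\begin{proof}
The monic factors of $F$ have coefficients in the normal ring $A_1$. Write $F=F_1F_2$, where $F_1$ is the monic irreducible factor that vanishes at $\theta'$. In $A_K[T]$, the factor $F_1$ is divisible by the minimal polynomial of $\theta'$. By Lemma \ref{root} this minimal polynomial has degree $8$, and it is congruent to $T^8$ modulo $\p A_K$. Since $F\equiv T^8(T^l-u)$ modulo $\p$, the class of $F_2$ in $K[T]$ divides $T^l-u$, which is irreducible.

Assume that $F_2\neq1$. Then $F_2\equiv T^l-u$ modulo $\p$. View $F_2$ as an element of $A[[T]][[u]]$. By the implicit function theorem, it vanishes when $u$ is replaced by a suitable element $v$ of the maximal ideal of $A[[T]]$. The same substitution in (\ref{eqF}) gives
$$P(T)(T^l-v)+\delta^3=0\quad\text{in }A[[T]] .$$
Applying the homomorphism $A[[T]]\to R$ that maps $T$ to $\theta$, we get $\delta^3=0$. This is a contradiction.
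\end{proof}

\begin{proposition}\label{ranke}
Let $B$ be the integral closure of $A_1$ in the field $(\Frac A_1)[T]/\langle F\rangle$. Then $B$ is a complete normal local domain, finite of generic rank $e$ over $A_1$, and it has no small Cohen--Macaulay module.
\end{proposition}

\begin{proof}
Only the last assertion needs a proof. The ring $B\otimes_{A_1}A_K$ is the product of the completions of the local rings $B_Q$, where $Q$ runs through the primes lying over $\p$. These completions are normal domains, as $B$ is excellent (\cite[(7.8.3)]{EGA}). So $B\otimes_{A_1}A_K$ is the integral closure of $A_K$ in $(\Frac A_K)[T]/\langle F\rangle$. This last algebra is a product of fields, and Lemma \ref{root} says that $\Frac R_K$ is one of them. Hence $R_K$ is the completion of $B_Q$ for some $Q$.

If $B$ had a small Cohen--Macaulay module, so would $B_Q$ and $R_K$, by parts 2) and 3) of Lemma \ref{perm}. This contradicts (\ref{eqRK}).
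\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2)]
Adjoining a formal variable to a complete normal local domain preserves normality and the multiplicity. By Lemma \ref{perm}, 4), it also preserves the absence of small Cohen--Macaulay modules. So the case $e=8$ follows from part 1), and for $e>8$ it suffices to treat $d=4$.

Let $B$ be the ring in Proposition \ref{ranke}. Lemma \ref{maketr} provides a finite extension $B\subset B'$, where $B'$ is a complete normal local domain of dimension four and multiplicity $e$. By Lemma \ref{perm}, 1), the ring $B'$ has no small Cohen--Macaulay module.
\end{proof}

\begin{remark}
Theorem \ref{main} and Remark \ref{two} leave open the multiplicities $3\leq e\leq7$. The number $8$ plays no role in the arguments of this section. Thus a smooth surface which is a finite cover of the plane of degree $n<8$, with signature greater than $n$, would give counterexamples in every multiplicity $e\geq n$. We do not know whether such a surface exists.
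\end{remark}

\end{document}
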